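\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{note}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\Pd}{\Phi_{\mathrm{diag}}}
\newcommand{\Po}{\Phi_{\mathrm{off}}}

\title[Stability of a Bose gas with an impurity]{A short proof of stability for a Bose gas with an impurity and regularized zero-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons in dimension three coupled to an impurity by zero-range forces, regularized by a three-body repulsion of strength $\gamma$. Ferretti and Teta proved that the energy form is closed and bounded from below when $\gamma$ exceeds an explicit value $\gamma_c$, and they described the associated Hamiltonian. We give a short proof of these results, with the same threshold and the same lower bound, for every $N$ and every mass ratio. One Schur test in position space, with weight $1/|x|$, replaces the reduction to three bodies, the partial wave expansion, the Mellin transform and the hypergeometric estimates.
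\end{abstract}
\maketitle

{\footnotesize
\noindent\emph{Keywords: Zero-range interactions; Quadratic forms; Schur test.}

\noindent\emph{MSC 2020: 81Q10; 81V70; 46N50.}\par}

\section{Introduction}

Zero-range interactions model forces whose range is negligible compared with the wavelength of the particles. For one particle the corresponding Hamiltonians are explicit (\cite{AGHH}), and for many particles in the plane they are bounded from below (\cite{DFT}). In dimension three, Minlos and Faddeev (\cite{MF}) showed that the usual two-body boundary condition makes a system of three bosons collapse. They also suggested a remedy, which is to weaken the interaction of a pair when a third particle is nearby. For three bosons this was developed in, e.g., \cite{FiT} and \cite{BCFT}.

Ferretti and Teta (\cite{FT1}) applied the remedy to $N\geq2$ bosons of mass $\frac12$ which interact only with an impurity of mass $\frac M2$, $M>0$. The Hilbert space and the free Hamiltonian are
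\[
\Hs_{N+1}=L^2(\R^3)\otimes L^2_{\mathrm{sym}}(\R^{3N}),\qquad
\Ham_0=-\frac1M\Delta_{x_0}-\sum_{j=1}^N\Delta_{x_j},
\]
with $\dom(\Ham_0)=\Hs_{N+1}\cap H^2$. The interaction lives on the planes $\pi_j=\{x_j=x_0\}$. Formally, it is the requirement that, as $x_j\to x_0$,
\begin{equation}\label{bc}
\psi=\frac{\xi}{|x_j-x_0|}+\Big(\alpha+\gamma\sum_{i\neq 0,j}\frac{\theta(|x_i-x_0|)}{|x_i-x_0|}\Big)\xi+o(1).
\end{equation}
Here the charge $\xi\in\Hs_N$ is a function of the centre of mass of the colliding pair and of the other $N-1$ bosons. Throughout, $\alpha\in\R$, $\gamma>0$, and $\theta$ is a real measurable function such that
\begin{equation}\label{theta}
|\theta(r)-1|\leq r/b\qquad\text{for some } b>0.
\end{equation}
(In \cite{FT1} $\theta$ also has compact support, which we do not need.) The main result of \cite{FT1} is that the quadratic form associated with \eqref{bc} is closed and bounded from below for $\gamma>\gamma_c$, with $\gamma_c$ as in \eqref{gammac} below.

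The difficulty lies in the off-diagonal part of the form, which couples the charges on two different planes. In \cite{FT1} the form is reduced to a three-body one, expanded in partial waves and diagonalized by a Mellin transform, using sign and monotonicity lemmas from \cite{CDFMT} and \cite{BCFT}. The resulting hypergeometric symbols are then estimated for every even angular momentum.

For identical bosons, the same authors later found a much shorter argument in position space (\cite[section 4]{FT2}, \cite{FT3}). They bound the off-diagonal term from below by a Coulomb potential and then apply Kato's inequality. This is the closest earlier work, and we borrow its two-step plan. However, that argument loses a constant: for three bosons it needs a strictly larger $\gamma$ than \cite{BCFT}, and in the present model it does not reach $\gamma_c$ for any $M$ (see remark~\ref{weight}).

The aim of this paper is to show that a Schur test with weight $1/|x|$ removes the loss. The test is applied directly to the $N$-body heat kernel, and all the integrals are elementary. Weighted Schur tests are classical, and for point interactions they were used in momentum space by Moser and Seiringer (\cite{MS}). Our weight is the formal optimizer of Kato's inequality, familiar from the ground state representation of \cite{FLS}. It is also the limiting profile of the trial charges in \cite[section 3]{FT2}. The passage from the estimates to the Hamiltonian follows the standard scheme of \cite{DFT}, \cite{P} and \cite[section 7]{FT1}, and we give it in full. Besides basic Fourier analysis, we rely only on Kato's inequality, the Sobolev trace theorem and the representation theorem for closed forms.

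\medskip
\noindent We use the following notation.

\noindent - $\hat f$ is the unitary Fourier transform of $f$, and $H^s$ is the Sobolev space of order $s$.

\noindent - $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. Integrals with no domain indicated are over the whole space.

\noindent - $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ is the heat kernel in $\R^d$, with $g_t=1$ if $d=0$.

\noindent - $a_+=\max\{a,0\}$, and $\check k_j$ means that the variable $k_j$ is left out.

\section{Main results and strategy of the proof}

We first recall the objects defined in \cite{FT1}. Set $\mu=\frac M{M+1}$ and $\eta=\frac{M+1}{M+2}$, and define $\omega\in(0,\frac\pi2)$ by
\[
\sin\omega=\frac1{M+1},\qquad\text{so that}\qquad\cos\omega=\frac{\sqrt{M(M+2)}}{M+1}=\sqrt{\frac\mu\eta}.
\]
The kinetic energies in $\R^{3(N+1)}$ and in $\R^{3N}$ are, respectively,
\[
h=\frac{|p|^2}M+\sum_{j=1}^N|k_j|^2,\qquad T=\frac{|p|^2}{M+1}+\sum_{j=1}^{N-1}|k_j|^2 .
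\]
For $\xi\in L^2(\R^{3N})$ let $\hat\xi_j(p,k_1,\dots,k_N)=\hat\xi(p+k_j,k_1,\dots\check k_j\dots,k_N)$. The potential of $\xi\in\Hs_N$ is defined by
\[
\widehat{G^\lambda\xi}=\frac{\rho_\xi}{h+\lambda},\qquad
\rho_\xi=\frac1\mu\sqrt{\frac2\pi}\,\sum_{j=1}^N\hat\xi_j,\qquad\lambda\in\C\setminus(-\infty,0].
\]
We also need the trace $\tau w=\frac{4\pi}\mu\sum_{j=1}^Nw|_{\pi_j}$, which is bounded from $\dom(\Ham_0)$ to $\Hs_N$.

For $\lambda>0$, the form of the charges is
\[
\Phi^\lambda=\Pd^\lambda+\Po^\lambda+\gamma V+\Phi_0,\qquad\dom(\Phi^\lambda)=H^{1/2}(\R^{3N}),
\]
where, with $X=(x_0,x_1,\dots,x_{N-1})$,
\begin{align*}
\Pd^\lambda[\xi]&=\frac{4\pi N}{\sqrt\mu}\int\sqrt{T+\lambda}\;|\hat\xi|^2,&
\Po^\lambda[\xi]&=-\frac{2N(N-1)}{\pi\mu^2}\int\frac{\overline{\hat\xi_1}\,\hat\xi_2}{h+\lambda},\\
V[\xi]&=\frac{4\pi N(N-1)}\mu\int\frac{|\xi(X)|^2}{|x_1-x_0|}\,dX,&
\Phi_0[\xi]&=\frac{4\pi N}\mu\int\tilde\alpha(|x_1-x_0|)\,|\xi(X)|^2dX .
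\end{align*}
The function $\tilde\alpha(r)=\alpha+(N-1)\gamma\,\frac{\theta(r)-1}r$ is bounded by \eqref{theta}. The term $\gamma V$ is called $\Phi_{\mathrm{reg}}$ in \cite{FT1}. The energy form is
\begin{equation}\label{Q}
\begin{split}
\dom(Q)&=\big\{\psi=w^\lambda+G^\lambda\xi\ \big|\ w^\lambda\in\Hs_{N+1}\cap H^1,\ \xi\in\Hs_N\cap H^{1/2}\big\},\\
Q[\psi]&=\|(\Ham_0+\lambda)^{1/2}w^\lambda\|^2-\lambda\|\psi\|^2+\Phi^\lambda[\xi].
\end{split}
\end{equation}
In lemma~\ref{potential} we check that $\psi$ determines $\xi$ and that \eqref{Q} does not depend on $\lambda>0$.

The constants in the results are
\begin{gather}
\gamma_*=\frac{2\omega}{\pi\sin\omega},\qquad
\kappa=\frac{\pi(N-1)}{2\cos\omega},\qquad
\gamma_c=\gamma_*-\frac1\kappa,\label{gammac}\\
\Lambda=\min\{1,\kappa(\gamma-\gamma_c)\},\qquad
\lambda_0=\frac1{\mu\Lambda^2}\Big(\frac{(N-1)\gamma}b+(-\alpha)_+\Big)^2,\label{lambda0}
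\end{gather}
where \eqref{lambda0} is used for $\gamma>\gamma_c$. Explicitly,
\[
\gamma_c=\frac{2(M+1)}\pi\arcsin\frac1{M+1}-\frac{2\sqrt{M(M+2)}}{\pi(N-1)(M+1)},
\]
so $\gamma_c$, $\Lambda$ and $\lambda_0$ are exactly the constants of \cite{FT1}. The three statements below are proposition 2.1 and theorems 2.2 and 2.3 of that paper.

\begin{prop}\label{coercive}
i) For all $\gamma,\lambda>0$ there is $C>0$ such that $|\Phi^\lambda[\xi]|\leq C\,\Pd^\lambda[\xi]$ on $H^{1/2}(\R^{3N})$.

\noindent ii) If $\gamma>\gamma_c$ and $\lambda>\lambda_0$, then
\[
\Phi^\lambda[\xi]\geq\Lambda\big(1-\sqrt{\lambda_0/\lambda}\,\big)\,\Pd^\lambda[\xi],\qquad\xi\in H^{1/2}(\R^{3N}).
\]
Hence $\Phi^\lambda$ is closed and has a positive lower bound.
\end{prop}

For $\gamma>\gamma_c$ and $\lambda>\lambda_0$, let $\Gamma^\lambda$ be the self-adjoint, boundedly invertible operator in $\Hs_N$ associated with $\Phi^\lambda$ on $\Hs_N\cap H^{1/2}$. By lemma~\ref{potential}, for $\lambda,\nu>\lambda_0$,
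\begin{equation}\label{Gamma}
\Gamma^\nu=\Gamma^\lambda+\tau(G^\lambda-G^\nu),
\end{equation}
and the last term is a bounded operator. Thus $D=\dom(\Gamma^\lambda)$ does not depend on $\lambda$. Formula \eqref{Gamma} then defines $\Gamma^\nu$ on $D$ for every $\nu\in\C\setminus(-\infty,0]$, independently of $\lambda>\lambda_0$.

\begin{theo}\label{closed}
If $\gamma>\gamma_c$, the form $Q$ is closed, and $Q[\psi]>-\lambda_0\|\psi\|^2$ for every nonzero $\psi\in\dom(Q)$.
\end{theo}

\begin{theo}\label{operator}
Let $\gamma>\gamma_c$ and $\lambda>\lambda_0$. The self-adjoint operator $\Ham\geq-\lambda_0$ associated with $Q$ is given by
\begin{equation}\label{H}
\begin{split}
\dom(\Ham)&=\big\{\psi=w^\lambda+G^\lambda\xi\ \big|\ w^\lambda\in\dom(\Ham_0),\ \xi\in D,\ \Gamma^\lambda\xi=\tau w^\lambda\big\},\\
\Ham\psi&=\Ham_0w^\lambda-\lambda G^\lambda\xi .
\end{split}
\end{equation}
For $z\in\C\setminus[-\lambda_0,\infty)$ the map $\Gamma^{-z}:D\to\Hs_N$ is bijective, and for all $f\in\Hs_{N+1}$
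\begin{equation}\label{resolvent}
(\Ham-z)^{-1}f=(\Ham_0-z)^{-1}f+G^{-z}\xi,\qquad\text{where}\quad\Gamma^{-z}\xi=\tau(\Ham_0-z)^{-1}f .
\end{equation}
\end{theo}

The strategy can be read off from the two terms of $\gamma_c=\gamma_*-1/\kappa$. In section~\ref{key} we prove
\[
V\leq\kappa\,\Pd^\lambda\qquad\text{and}\qquad|\Po^\lambda|\leq\gamma_*V .
\]
By the second inequality, a repulsion of strength $\gamma_*$ compensates the off-diagonal term. By the first, the diagonal term makes up for any shortfall smaller than $1/\kappa$. In section~\ref{proofs} we deduce the three statements. The appendix contains the routine facts about $G^\lambda$.

\section{Key estimates}\label{key}

Kato's inequality (\cite[chapter V, (5.33)]{K}, \cite{He}) states that
\begin{equation}\label{kato}
\int_{\R^3}\frac{|f(x)|^2}{|x|}\,dx\leq\frac\pi2\int_{\R^3}|q|\,|\hat f(q)|^2\,dq,\qquad f\in H^{1/2}(\R^3).
\end{equation}
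Our first estimate is \eqref{kato} in the relative coordinate.

\begin{lemma}\label{coulomb}
For $\lambda>0$ and $\xi\in H^{1/2}(\R^{3N})$ one has $V[\xi]\leq\kappa\,\Pd^\lambda[\xi]$.
\end{lemma}

\begin{proof}
Apply \eqref{kato} in the variable $x_1-x_0$, keeping $\eta x_0+(1-\eta)x_1$ and $x_2,\dots,x_{N-1}$ fixed, and integrate over the latter variables. The conjugate momentum is $q=\eta k_1-(1-\eta)p$, and by the Cauchy--Schwarz inequality
\[
|q|^2\leq\big(\eta^2+(1-\eta)^2(M+1)\big)\Big(|k_1|^2+\frac{|p|^2}{M+1}\Big)\leq\eta\,T .
\]
Hence $V\leq\frac\pi2(N-1)\sqrt{\eta/\mu}\;\Pd^\lambda=\kappa\,\Pd^\lambda$.
\end{proof}

The second estimate is the heart of the proof.

\begin{lemma}\label{schur}
For $\lambda>0$ and $\xi\in H^{1/2}(\R^{3N})$ the integral $\Po^\lambda[\xi]$ converges absolutely, is real, and satisfies
\begin{equation}\label{main}
|\Po^\lambda[\xi]|\leq\gamma_*V[\xi].
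\end{equation}
\end{lemma}

\begin{proof}
Write points of $\R^{3N}$ as $X=(x_0,x_1,X')$ and $Y=(y_0,y_1,Y')$, and put $x=x_1-x_0$, $y=y_1-y_0$. Suppose first that $\xi$ is a Schwartz function.

\smallskip
\noindent\emph{Step 1: a positive kernel.} The product
\[
\overline{\hat\xi_1}\,\hat\xi_2=(2\pi)^{-3N}\!\iint\overline{\xi(X)}\,\xi(Y)\,
e^{i[p\cdot(x_0-y_0)+k_1\cdot(x_0-y_1)+k_2\cdot(x_1-y_0)+k'\cdot(X'-Y')]}\,dX\,dY,
\]
where $k'=(k_3,\dots,k_N)$, is a Schwartz function on $\R^{3(N+1)}$. We insert $(h+\lambda)^{-1}=\int_0^\infty e^{-t(h+\lambda)}dt$ and integrate over the momenta. This gives
\begin{equation}\label{heat}
\Po^\lambda[\xi]=-N(N-1)\Big(\frac{4\pi}\mu\Big)^2\int_0^\infty dt\,e^{-\lambda t}\iint\overline{\xi(X)}\,K_t(X,Y)\,\xi(Y)\,dX\,dY,
\end{equation}
with
\[
K_t(X,Y)=g_{t/M}(x_0-y_0)\,g_t(x_0-y_1)\,g_t(x_1-y_0)\,g_t(X'-Y').
\]
The kernel $K_t$ is positive and symmetric. In particular $\Po^\lambda[\xi]$ is real.

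\smallskip
\noindent\emph{Step 2: its action on the weight.} We claim that, for $x\neq0$,
\begin{equation}\label{row}
\int_0^\infty dt\int\frac{K_t(X,Y)}{|y|}\,dY=\frac\mu{4\pi}\,\frac{\gamma_*}{|x|^2}.
\end{equation}
The integrand is positive, so we may integrate in any order. We use the variables $u=y_0-x_0$, $y$ and $Y'$. The integral over $Y'$ equals $1$. In the other three Gaussians we complete the square:
\[
M|u|^2+|u+y|^2+|u-x|^2=(M+2)\Big|u-\frac{x-y}{M+2}\Big|^2+\eta S,
\]
where $S=|x|^2+|y|^2+2\,x\cdot y\,\sin\omega$. Since $\frac M{M+2}=\mu\eta$, integration over $u$ and then over $t$ gives
\begin{equation}\label{reduced}
\int_0^\infty dt\iint K_t\,du\,dY'=(\mu\eta)^{3/2}\int_0^\infty\frac{e^{-\eta S/4t}}{(4\pi t)^3}\,dt=\frac{\mu\cos\omega}{4\pi^3S^2}.
\end{equation}
Finally, in polar coordinates with $|y|=s|x|$,
\begin{align*}
\int_{\R^3}\frac{dy}{|y|\,S^2}
&=\frac{2\pi}{|x|^2}\int_0^\infty\!\!\int_{-1}^1\frac{s\,dc\,ds}{(1+s^2+2sc\sin\omega)^2}\\
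&=\frac{2\pi}{|x|^2}\int_0^\infty\frac{2s\,ds}{(s^2+\cos2\omega)^2+\sin^22\omega}
=\frac{2\pi}{|x|^2}\,\frac{2\omega}{\sin2\omega}.
\end{align*}
Multiplying by $\mu\cos\omega/(4\pi^3)$ we obtain \eqref{row}.

\smallskip
\noindent\emph{Step 3: the Schur test.} In \eqref{heat} we use $e^{-\lambda t}\leq1$ and
\begin{equation}\label{amgm}
2\,|\xi(X)|\,|\xi(Y)|\leq\frac{|x|}{|y|}\,|\xi(X)|^2+\frac{|y|}{|x|}\,|\xi(Y)|^2 .
\end{equation}
The two terms contribute equally because $K_t$ is symmetric. By \eqref{row},
\[
|\Po^\lambda[\xi]|\leq N(N-1)\Big(\frac{4\pi}\mu\Big)^2\int|x|\,|\xi(X)|^2\,\frac\mu{4\pi}\frac{\gamma_*}{|x|^2}\,dX=\gamma_*V[\xi].
\]

Now let $\xi\in H^{1/2}$. Approximate $|\hat\xi|$ by nonnegative Schwartz functions, almost everywhere and in $L^2$ with weight $\sqrt{T+\lambda}$. The bound just proved, lemma~\ref{coulomb} and Fatou's lemma show that $\Po^\lambda[\xi]$ converges absolutely, with $|\Po^\lambda[\xi]|\leq\gamma_*\kappa\,\Pd^\lambda[\xi]$. So $\Po^\lambda$ and $V$ are continuous quadratic forms on $H^{1/2}$, and the lemma follows by density.
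\end{proof}

\begin{note}\label{weight}
The position space argument of \cite{FT2}, \cite{FT3} corresponds to \eqref{amgm} without the weights. Since $\int S^{-2}dy=\pi^2/(|x|\cos\omega)$, formula \eqref{reduced} then yields \eqref{main} with $1$ in place of $\gamma_*$. But $\frac2\pi<\gamma_*<1$ for every $M>0$.
\end{note}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of proposition \ref{coercive}]
We have $\Pd^\lambda[\xi]\geq4\pi N\sqrt{\lambda/\mu}\,\|\xi\|^2$. Hence lemmas \ref{coulomb} and \ref{schur} give i), with $C=1+\kappa(\gamma+\gamma_*)+\|\tilde\alpha\|_\infty/\sqrt{\mu\lambda}$. For $\gamma>\gamma_c$, the same lemmas give
\[
\Pd^\lambda+\Po^\lambda+\gamma V\geq\Pd^\lambda-(\gamma_*-\gamma)_+V\geq\big(1-\kappa(\gamma_*-\gamma)_+\big)\Pd^\lambda=\Lambda\,\Pd^\lambda .
\]
Moreover $\tilde\alpha\geq-\Lambda\sqrt{\mu\lambda_0}$, by \eqref{theta} and \eqref{lambda0}. Therefore, for every $\lambda>0$,
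\begin{equation}\label{lower}
\Phi^\lambda[\xi]\geq\frac{4\pi N\Lambda}{\sqrt\mu}\int\big(\sqrt{T+\lambda}-\sqrt{\lambda_0}\,\big)|\hat\xi|^2 .
\end{equation}
Since $\sqrt{\lambda_0}\leq\sqrt{\lambda_0/\lambda}\,\sqrt{T+\lambda}$, the inequality in ii) follows. Together with i), it shows that for $\lambda>\lambda_0$ the form $\Phi^\lambda$ is equivalent to the squared norm of $H^{1/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{closed}]
Taking $\lambda=\lambda_0$ in \eqref{Q}, we get
\[
Q[\psi]+\lambda_0\|\psi\|^2=\|(\Ham_0+\lambda_0)^{1/2}w^{\lambda_0}\|^2+\Phi^{\lambda_0}[\xi].
\]
By \eqref{lower}, this is strictly positive unless $w^{\lambda_0}=0$ and $\xi=0$.

Now fix $\lambda>\lambda_0$. By lemma~\ref{potential}, $(w,\xi)\mapsto\psi=w+G^\lambda\xi$ is a bijection from the Hilbert space
\[
\mathcal X=(\Hs_{N+1}\cap H^1)\oplus(\Hs_N\cap H^{1/2})
\]
onto $\dom(Q)$. By proposition~\ref{coercive} and the boundedness of $G^\lambda$, the quantity
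\[
Q[\psi]+(\lambda+1)\|\psi\|^2=\|(\Ham_0+\lambda)^{1/2}w\|^2+\Phi^\lambda[\xi]+\|w+G^\lambda\xi\|^2
\]
is equivalent to $\|(w,\xi)\|_{\mathcal X}^2$. Hence $\dom(Q)$ is complete in the form norm.
\end{proof}

\begin{proof}[Proof of theorem \ref{operator}]
The form $Q$ is densely defined, since its domain contains $\Hs_{N+1}\cap H^1$. Let $\psi=w^\lambda+G^\lambda\xi\in\dom(Q)$ and $f\in\Hs_{N+1}$. By the representation theorem (\cite[chapter VI, \S2]{K}), we have $\psi\in\dom(\Ham)$ and $(\Ham+\lambda)\psi=f$ if and only if
\[
\big\langle(\Ham_0+\lambda)^{1/2}v,(\Ham_0+\lambda)^{1/2}w^\lambda\big\rangle+\Phi^\lambda[\chi,\xi]=\langle v,f\rangle+\langle G^\lambda\chi,f\rangle
\]
for all $(v,\chi)\in\mathcal X$. Since $v$ and $\chi$ vary independently, this is equivalent to
\[
w^\lambda=(\Ham_0+\lambda)^{-1}f,\qquad\xi\in D,\qquad\Gamma^\lambda\xi=(G^\lambda)^*f .
\]
By \eqref{adjoint}, $(G^\lambda)^*f=\tau(\Ham_0+\lambda)^{-1}f$. This proves \eqref{H}.

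Next let $z\in\C\setminus[-\lambda_0,\infty)$ and $\nu=-z$. Write $\psi=w^\nu+G^\nu\xi$, with $w^\nu=w^\lambda+(G^\lambda-G^\nu)\xi$. By \eqref{difference} and \eqref{Gamma}, the conditions in \eqref{H} are equivalent to $w^\nu\in\dom(\Ham_0)$, $\xi\in D$ and $\Gamma^\nu\xi=\tau w^\nu$. When they hold,
\[
(\Ham+\nu)\psi=(\Ham_0+\nu)w^\lambda+(\nu-\lambda)G^\lambda\xi=(\Ham_0+\nu)w^\nu .
\]
Since $\Ham\geq-\lambda_0$, we can apply this to $\psi=(\Ham-z)^{-1}f$, and we obtain \eqref{resolvent}.

If $\Gamma^\nu\xi=0$, then $G^\nu\xi\in\ker(\Ham+\nu)=\{0\}$, so $\xi=0$ by uniqueness of the charge. By \eqref{resolvent}, the range of $\Gamma^\nu$ contains that of $\tau$. By \eqref{Gamma}, it then contains the range of $\Gamma^\lambda$, which is $\Hs_N$. Thus $\Gamma^\nu$ is bijective.
\end{proof}

\begin{note}
The method also shows that $\gamma_c$ is not optimal for $N\geq3$. Put $q_j=\eta k_j-(1-\eta)p$ for $1\leq j\leq N-1$. If $\xi\in\Hs_N$, symmetry allows us to replace $(N-1)|q|$ by $\sum_j|q_j|$ in the proof of lemma~\ref{coulomb}. As linear forms in $(p/\sqrt{M+1},k_1,\dots,k_{N-1})$, the $q_j$ have a Gram matrix with entries $\eta$ on the diagonal and $\eta/(M+2)$ off it. Its largest eigenvalue is $\eta\frac{M+N}{M+2}$, so $(\sum_j|q_j|)^2\leq(N-1)\,\eta\,\frac{M+N}{M+2}\,T$. For symmetric charges, lemma~\ref{coulomb} therefore holds with
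\[
\kappa'=\frac\pi{2\cos\omega}\sqrt{\frac{(N-1)(M+N)}{M+2}},
\]
and $\kappa'<\kappa$ when $N\geq3$. Theorems \ref{closed} and \ref{operator} involve only symmetric charges, so they remain true with $\kappa'$ in place of $\kappa$ in \eqref{gammac} and \eqref{lambda0}.
\end{note}

\appendix

\section{Properties of the potential}

The following facts are known (compare \cite[appendix]{FT1}). We prove them to keep the paper self-contained, using only section~\ref{key}.

\begin{lemma}\label{potential}
a) For $\lambda,\nu\in\C\setminus(-\infty,0]$, the operator $G^\lambda:\Hs_N\to\Hs_{N+1}$ is bounded and
\begin{equation}\label{difference}
G^\lambda-G^\nu=(\nu-\lambda)(\Ham_0+\nu)^{-1}G^\lambda .
\end{equation}
For $\lambda>0$, $\xi\in\Hs_N$ and $w\in\dom(\Ham_0)$,
\begin{equation}\label{adjoint}
\langle G^\lambda\xi,(\Ham_0+\lambda)w\rangle=\int\overline{\rho_\xi}\,\hat w=\langle\xi,\tau w\rangle .
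\end{equation}
b) For $\lambda,\nu>0$ and $\xi\in\Hs_N\cap H^{1/2}$,
\begin{equation}\label{shift}
\Phi^\nu[\xi]-\Phi^\lambda[\xi]=\int|\rho_\xi|^2\Big(\frac1{h+\lambda}-\frac1{h+\nu}\Big)=\langle\xi,\tau(G^\lambda-G^\nu)\xi\rangle .
\end{equation}
c) The decomposition of $\psi$ in \eqref{Q} is unique. The set $\dom(Q)$, the charge $\xi$ and the value $Q[\psi]$ do not depend on $\lambda>0$.
\end{lemma}

\begin{proof}
a) Replace $(p,k_j)$ by $P=p+k_j$ and $q=\mu k_j-(1-\mu)p$. The Jacobian is $1$, the function $\hat\xi_j$ does not depend on $q$, and $h=|q|^2/\mu+T$, with $T$ evaluated at the arguments of $\hat\xi$. For $A,B>0$ one has $\int_{\R^3}(|q|^2+A^2)^{-1}(|q|^2+B^2)^{-1}dq=2\pi^2/(A+B)$. Hence, for $\lambda,\nu>0$,
\begin{equation}\label{oneplane}
\frac2{\pi\mu^2}\int\frac{|\hat\xi_j|^2}{(h+\lambda)(h+\nu)}=\frac{4\pi}{\sqrt\mu}\int\frac{|\hat\xi|^2}{\sqrt{T+\lambda}+\sqrt{T+\nu}} .
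\end{equation}
Taking $\lambda=\nu=1$ shows that $G^1$ is bounded. So is every $G^\lambda$, because $(h+1)/(h+\lambda)$ is bounded. The range lies in $\Hs_{N+1}$ because $\rho_\xi$ is symmetric in $k_1,\dots,k_N$. Identity \eqref{difference} is immediate in Fourier space. The Fourier transform of $w|_{\pi_j}$ is $(2\pi)^{-3/2}\int\hat w\,dq$, which gives \eqref{adjoint}.

b) Expand $|\rho_\xi|^2$ in the middle term of \eqref{shift}. By \eqref{oneplane}, the $N$ squares contribute $\Pd^\nu[\xi]-\Pd^\lambda[\xi]$. The $N(N-1)$ cross terms have equal integrals by symmetry, and they contribute $\Po^\nu[\xi]-\Po^\lambda[\xi]$. The second equality is \eqref{adjoint} with $w=(G^\lambda-G^\nu)\xi$.

c) Suppose that $\xi\in\Hs_N\cap H^{1/2}$ and $G^\lambda\xi\in H^1$, that is, $\int|\rho_\xi|^2/(h+\lambda)<\infty$. By \eqref{shift}, $\Phi^\nu[\xi]$ stays bounded as $\nu\to\infty$. But lemma~\ref{schur} gives
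\[
\Phi^\nu[\xi]\geq4\pi N\sqrt{\nu/\mu}\;\|\xi\|^2-\gamma_*V[\xi]+\Phi_0[\xi].
\]
Hence $\xi=0$, which proves uniqueness. By \eqref{difference}, $(G^\lambda-G^\nu)\xi\in\dom(\Ham_0)$ for every $\xi\in\Hs_N$, so the domain and the charge do not depend on $\lambda$. Finally, we have pointwise
\[
(h+\lambda)|\hat w^\lambda|^2-\lambda|\hat\psi|^2=h|\hat\psi|^2-2\operatorname{Re}\big(\overline{\rho_\xi}\,\hat\psi\big)+\frac{|\rho_\xi|^2}{h+\lambda}.
\]
Subtract the same identity for $\nu$ and integrate. By \eqref{shift}, the values of $Q[\psi]$ computed with $\lambda$ and with $\nu$ agree.
\end{proof}

\end{document}
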